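\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}_2}
\def\E{\mathrm{E}}
\def\HH{\mathrm{H}}
\def\m{\mathfrak{m}}
\def\Ind{\mathrm{Ind}}
\def\res{\mathrm{res}}
\def\tr{\mathrm{tr}}
\def\BPG{BP^{(\!(G)\!)}}
\def\MUG{MU^{(\!(G)\!)}}

\begin{document}
\title{The longest differential in the homotopy fixed point spectral sequence for $E_h^{hC_{2^n}}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $E_h$ be a Lubin--Tate spectrum of height $h$ at the prime $2$ and $C_{2^n}$ a cyclic subgroup of its Morava stabiliser group. Duan, Li and Shi proved that the homotopy fixed point spectral sequence for $E_h^{hC_{2^n}}$ has a strong horizontal vanishing line of filtration $2^{h+n}-2^n+1$, and conjectured that this line is sharp. In this paper, we show that the conjecture fails at every height when $n\geq 3$, and that the error is bounded independently of the height. For the group $C_8$ we find the sharp line: the longest differential has length $2^{h+3}-9$.
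\end{abstract}

\tableofcontents

\section*{Introduction}

By the work of Devinatz and Hopkins \cite{DH}, the $K(h)$-local sphere is the homotopy fixed point spectrum of the extended Morava stabiliser group $\mathbb{G}_h$ acting on the Lubin--Tate spectrum $E_h$. At small primes it is usually approached through the spectra $E_h^{hG}$ with $G$ finite. These are computed by the $RO(G)$-graded homotopy fixed point spectral sequence, or HFPSS,
$$\HH^s(G,\pi_t(S^{\alpha}\wedge E_h))\Longrightarrow \pi_{t-s}(S^{\alpha}\wedge E_h)^{hG},\qquad \alpha\in RO(G).$$
It stops after finitely many pages. We write $L(h,G)$ for the length of its longest non-zero differential.

Knowing where the spectral sequence stops forces many of its differentials. A good example is Pham's computation of $\pi_*(E_2^{hG_{24}}\wedge A_1)$ in \cite{Pham}. The class $\overline{\kappa}$ is both a permanent cycle and a cohomological periodicity class, so that each page is organised into $\overline{\kappa}$-families which truncate one another. The relation $\overline{\kappa}^6=0$ then gives a horizontal vanishing line, and a connective model, $tmf\wedge A_1$, decides which families consist of permanent cycles. We apply Pham's lemma on periodicity classes (Lemma \ref{lem:regular}) at heights where no complete computation is available.

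The HFPSS has a \emph{strong horizontal vanishing line} of filtration $N$ if it has no differential longer than $d_N$ and its $\E_\infty$-term vanishes in filtrations $s\geq N$. Let $\mathbb{S}_h\subset\mathbb{G}_h$ be the small stabiliser group at the prime $2$. It contains $C_{2^n}$ exactly when $2^{n-1}$ divides $h$. The best general result is the following.

\begin{thm}[Duan--Li--Shi, \cite{DLS}]\label{thm:DLS}
The HFPSS for $C_{2^n}\subset\mathbb{S}_h$ has a strong horizontal vanishing line of filtration $2^{h+n}-2^n+1$.
\end{thm}

In \cite[Section 1.3]{DLS} this bound is conjectured to be sharp. It is sharp in the cases which have been computed: for $C_2$ at all heights \cite{HS}, and for $C_4$ at heights $2$ and $4$ \cite{HHR17,HSWX}. The corresponding bound $2^{h+3}-7$ for the quaternion group was lowered to $2^{h+3}-9$ by Duan, Kong, Li, Lu and Wang \cite{DKLLW}. For $n\geq3$, the only lower bounds that we know of come from restriction to subgroups.

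For a cyclic group, $L(h,G)$ is the filtration of the sharp vanishing line, and a differential of this length already occurs in integer degrees (Proposition \ref{prop:line}). Our main results are as follows.

\begin{thm}\label{thm:C8}
For every height $h$ divisible by $4$,
$$L(h,C_8)=2^{h+3}-9.$$
\end{thm}

\begin{thm}\label{thm:general}
For every $n\geq3$ and every height $h$ divisible by $2^{n-1}$,
$$2^{h+n}-2^{2^{n-1}+n}+1\ \leq\ L(h,C_{2^n})\ \leq\ 2^{h+n}-3\cdot2^{n-1}+3.$$
\end{thm}

The upper bound is smaller than that of Theorem \ref{thm:DLS} by $2^{n-1}-2$. So the conjecture is false for every cyclic group of order at least $8$, at every height. It is nevertheless true up to an additive constant depending only on the group. For $E_4^{hC_8}$, which detects the Kervaire invariant elements \cite{HHR16}, the longest differential was known to have length between $61$ and $121$. Theorem \ref{thm:C8} says that it is a $d_{119}$.

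We do not determine $L(h,C_{2^n})$ exactly for $n\geq4$, and our lower bound gives no information at the smallest height $h=2^{n-1}$. We also do not decide whether the bound of \cite{DKLLW} for $Q_8$ is sharp.

Let us describe the proof. The role of $\overline{\kappa}$ is played by the Euler class $a_\lambda$ of a faithful plane representation, and the problem is to find its order of nilpotence. The main step, Theorem \ref{thm:criterion}, turns this question in very high filtration into one in low filtration. Let $\Theta$ be the reduced regular representation of $G/C_2$. On the low skeleta of $EG$ there is an invertible class $U$, and a given power of $a_\lambda$ vanishes if and only if $a_\Theta U$ extends from a certain skeleton to all of $EG$. The upper bounds hold because $a_\Theta$ is zero on that skeleton; this is the phenomenon used for $Q_8$ in \cite{DKLLW}. For the lower bounds, we show that an extension of $a_\Theta U$ from a larger skeleton would produce an invertible class of the degree of $U$ on $EG$. A connective model rules this out.

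Section \ref{sec:rec} collects the facts that we need on Lubin--Tate theories and their connective models. Section \ref{sec:nil} relates $L(h,G)$ to $a_\lambda$ and proves the criterion. In Section \ref{sec:degree} we identify the degree of $U$ modulo periods, and in Section \ref{sec:euler} we study the filtration of $a_\Theta$. The main theorems are proved in Section \ref{sec:main}.

\medskip\noindent
\textbf{Convention and Notation.} Everything is localised at $2$. We fix $G=C_{2^n}$ with generator $\gamma$, and put
$$q=2^{n-1},\qquad h=qm,\qquad \mu=2^m-1,\qquad k=2^h-1,\qquad \ell=2k+1.$$
The subgroups of order $2$ and of index $2$ are $C$ and $G'$. The sign and regular representations of $G$ are $\sigma$ and $\rho$, and those of $C$ are $\sigma_2$ and $\rho_2$. With $V=\Ind_C^G\sigma_2$, we have $\rho=1+\Theta+V$. We write $a_W:S^0\to S^W$ for Euler classes, $a=a_{\sigma_2}$, and $N$ for the norm from $C$ to $G$. An element of degree $2w$ has \emph{weight} $w$, and $I_j=(2,v_1,\dots,v_{j-1})$. We use the regular slice filtration, with covers $P_jX$ and slices $P^j_jX$, see \cite{HY}.

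\section{Recollection on Lubin--Tate theories}\label{sec:rec}

\subsection{Periods}

We write $E$ for $E_h$, regarded as a cofree $G$-spectrum, and $E_*$ for its underlying homotopy ring. The maximal ideal of $E_0$ is $\m$. The spectrum $E$ is a commutative ring in $G$-spectra \cite[Theorem 2.4]{HM}, so it has norms. For a $G$-space $X$ and $\alpha\in RO(G)$, let $E^\alpha(X)=[X_+,S^\alpha\wedge E]^G$. If $X$ is connected, a class in $E^\alpha(X)$ is invertible as soon as its underlying restriction to a point is a unit.

\begin{Definition}
An element $\alpha\in RO(G)$ is a \emph{period} if $\pi_\alpha^GE$ contains an invertible class. We write $\alpha\equiv\beta$ if $\alpha-\beta$ is a period.
\end{Definition}

Periods are stable under restriction and, thanks to the norms, under induction.

\begin{Theorem}[\cite{HK,HS}]\label{thm:C2}
The $C$-spectrum $E$ is Real oriented. Its odd slices vanish and its $2w$-slice is $S^{w\rho_2}\wedge H\underline{E_{2w}}$. In particular every $y\in E_{2w}$ has a unique lift $\bar y\in\pi^C_{w\rho_2}E$. For a unit $u\in E_2$, the HFPSS for $C$ has $\E_2$-term $E_0[\bar u^{\pm1},u_{2\sigma_2}^{\pm1},a]/(2a)$, and its differentials are generated by
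$$d_{2^{i+1}-1}(u_{2\sigma_2}^{2^{i-1}})=\bar v_i\,a^{2^{i+1}-1},\qquad 1\leq i\leq h.$$
The relations $2a=0$ and $\bar v_ia^{2^{i+1}-1}=0$ hold in $\pi^C_\star BP_{\mathbb R}$.
\end{Theorem}

Thus $\rho_2$ and $2^{h+1}(1-\sigma_2)$ are periods for $C$, and $\rho$ is a period for $G$. Taking norms gives
\begin{equation}\label{eq:normrel}
N(\bar v_i)\,a_V^{2^{i+1}-1}=0,
\end{equation}
both in $\pi^G_\star\MUG$ and in $\pi^G_\star E$. In particular $a_V^\ell=0$ in $\pi^G_\star E$. Any two faithful plane representations have unit spheres which map equivariantly to each other, so their Euler classes divide each other. Hence $a_\lambda$ is nilpotent.

\begin{Theorem}[{Meier--Shi--Zeng, \cite[Theorem B]{MSZ}}]\label{thm:MSZ}
Let $n\geq2$ and let $\alpha\in RO(G/C)$ have virtual dimension $0$. Then $\alpha$ is a period of the $G$-spectrum $E_h$ if and only if it is a period of the $G/C$-spectrum $E_{h/2}$.
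\end{Theorem}

\subsection{Connective models}

Over $\overline{\mathbb F}_2$ the pair $(E_h,G)$ is unique up to isomorphism, by the Skolem--Noether theorem. Moreover, $E_h$ is a unital equivariant retract of the theory obtained by enlarging its residue field. So the order of nilpotence of $a_\lambda$ does not depend on the form of $E_h$, and we choose the one constructed by Beaudry, Hill, Shi and Zeng.

Recall from \cite{HHR16,BHSZ} that
$$\pi^C_{*\rho_2}\BPG\cong\pi^e_{2*}\BPG=\Z_{(2)}[G\cdot t_1,G\cdot t_2,\dots].$$
Here $G\cdot t=\{t,\gamma t,\dots,\gamma^{q-1}t\}$, the class $t_i$ has weight $2^i-1$, and $\gamma^qt_i=-t_i$. The $t_i$ are the coefficients of the strict isomorphism $\psi$ from the formal group law to its image under $\gamma$. In particular $\psi(x)=x+t_1x^2+\cdots$. Let
$$R=\BPG\langle m\rangle=\BPG/(G\cdot\bar t_{m+1},G\cdot\bar t_{m+2},\dots).$$
This is an $\MUG$-module. By the Slice Theorem \cite{HHR16}, the slices of $R$ and of its quotients by further orbits $G\cdot \bar t_i$ are wedges of spectra $G_+\wedge_KS^{j\rho_K}\wedge H\underline\Z$ with $K\neq1$, indexed by orbits of monomials.

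\begin{Theorem}[\cite{BHSZ}, \cite{QZ}]\label{thm:model}
There is a form of $E$ with residue field $\F$ such that
$$E_*=\Z_2[G\cdot t_1,\dots,G\cdot t_{m-1},G\cdot u^{\pm1}]^\wedge,$$
the completion being at $(G\cdot t_1,\dots,G\cdot t_{m-1},G\cdot(u-\gamma u))$. There is a class $D\in\pi^G_{*\rho}\MUG$ such that $R'=R[D^{-1}]$ satisfies $\pi^e_*R'/I_h=\F[t_m^{\pm1}]$. There is a $\BPG$-module map $R'\to E$ which sends $t_i$ to $t_i$ for $i<m$ and $t_m$ to $u^\mu$.
\end{Theorem}

The class $f=N(\bar t_m)$ and the class $N(\bar v_h)$ are invertible in $E$, and we may assume that they divide $D$. By \eqref{eq:normrel}, an $\MUG$-module on which some $N(\bar v_i)$ acts invertibly is cofree. Equivalences between such modules can therefore be checked on underlying spectra.

Before completion, $E_{2w}$ has a basis of monomials which $G$ permutes up to sign. A monomial fixed up to sign by a subgroup is a product of norms for that subgroup. Since the generators have odd weight, no signs occur when $w=0$. If $q$ does not divide $w$, all the stabilisers are proper subgroups. These modules are finitely generated over the Noetherian ring of invariants of weight $0$, so their cohomology commutes with completion.

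We will detect classes in the integral domain
$$B_*=E_*/(2,\ \gamma y-y\mid y\in E_*)=\F[t_1,\dots,t_{m-1},u^{\pm1}]^\wedge,$$
on which $G$ acts trivially. Note that $t_1\neq0$ in $B_*$, also when $m=1$.

\begin{Lemma}\label{lem:B}
In $B_*$ we have $v_i=0$ for $i<q$, and $v_q\neq0$.
\end{Lemma}

\begin{proof}
Over the fraction field of $B_*$, the series $\psi$ is an automorphism of the formal group, with $\psi^q=-1$. Hence $(\psi-1)^q$ is a unit multiple of $2$. As $t_1\neq0$, the endomorphism $\psi-1$ has height $1$. So the formal group has height $q$.
\end{proof}

Let $\Gamma E$ and $\Gamma R'$ be the $h$-th monochromatic layers, regarded as cofree $G$-spectra. They are the local cohomology spectra for the ideal $I_h$, and $\pi^e_t\Gamma E=(E_*/\m^\infty)_{t+h}$.

\begin{Proposition}\label{prop:slices}
\begin{itemize}
\item[(i)] There is an equivalence $\Gamma E\simeq\bigvee_{0\leq i<\mu}S^{i\rho}\wedge\Gamma R'$.
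\item[(ii)] For $1\neq K\subset G$, we have $\pi_0^KE=E_0^K$, and $\pi^K_tE=0$ for $-3\leq t\leq-1$.
\item[(iii)] If $2^n$ does not divide $j$, then $\Phi^GP^j_jE\simeq*$.
\end{itemize}
\end{Proposition}

\begin{proof}
Let $\tilde R=\bigvee_{0\leq i<\mu}S^{i\rho}\wedge R'$, and map it to $E$ by means of the classes $N(\bar u)^i$. The sequence $I_h$ is regular on both sides. Modulo $I_h$ we get $\bigoplus_i\F[t_m^{\pm1}]u^{qi}\to\F[u^{\pm1}]$, which is bijective because $q$ is prime to $\mu$. So $\tilde R\to E$ is an underlying $K(h)$-equivalence, which proves (i).

It also follows that $E$ is the completion of $\tilde R$ at finitely many elements of $\pi_0^G\MUG[D^{-1}]$, namely at invariants which generate an ideal of $\pi^e_*R'$ with radical $I_h$. Statements (ii) and (iii) hold for $\tilde R$, by the Slice Theorem and the Gap Theorem of \cite{HHR16}. In each $RO(K)$-degree only finitely many slices of $\tilde R$ contribute, and each contributes a finitely generated module over the Noetherian ring $(\pi_0^eR')^G$. Hence completion is exact on the homotopy groups of the slice tower. The same holds for the geometric fixed points of the covers, since in a given degree these are $RO(K)$-graded homotopy groups. Slice coconnectivity and slice connectivity are defined by the vanishing of such groups \cite{HY}. So the slice tower of $E$ is the completion of that of $\tilde R$, and (ii) and (iii) follow.
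\end{proof}

\section{Nilpotence of the periodicity class}\label{sec:nil}

\subsection{Vanishing lines}

The class $a_\lambda$ is a permanent cycle of filtration $2$ and a cohomological periodicity class for $G$. In the $RO(G)$-graded sense, $(G,E)$ is therefore a regular pair as defined in \cite[Section 5.3]{Pham}. The next statement is the lemma on regular pairs proved there, with the range of injectivity improved by one.

\begin{Lemma}\label{lem:regular}
For $r\geq2$, multiplication $a_\lambda:\E_r^s\to\E_r^{s+2}$ is surjective for $s\geq0$ and injective for $s\geq r-1$.
\end{Lemma}

\begin{proof}
For $r=2$ this is the periodicity of the cohomology of $G$. Suppose that it holds for $\E_r$. If $a_\lambda y$ is a $d_r$-cycle, then $d_ry$ is annihilated by $a_\lambda$ and has filtration at least $r$, so it is zero. This proves surjectivity on $\E_{r+1}$. Next, let $y$ have filtration $s\geq r$, with $a_\lambda y=d_rz$. Then $z$ has filtration at least $2$, so $z=a_\lambda z'$. Injectivity on $\E_r$ gives $y=d_rz'$.
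\end{proof}

\begin{Proposition}\label{prop:line}
Let $j$ be the largest integer such that $a_\lambda^j\neq0$ in $\pi_\star^GE$. Then $L(h,G)=2j+1$. The $\E_\infty$-term is zero in filtrations $s\geq2j+1$ and non-zero in filtration $2j$. There is a non-zero $d_{2j+1}$ in integer degrees.
\end{Proposition}

\begin{proof}
The class $a_\lambda^{j+1}$ has filtration $2j+2$ and must be hit. Even differentials vanish, so it is zero in $\E_{2j+2}$. By Lemma \ref{lem:regular}, this term is then zero in filtrations $s\geq2j+1$, and there are no further differentials. The non-zero element $a_\lambda^j$ must therefore be detected in filtration $2j$. By the same lemma, all higher powers of $a_\lambda$ are non-zero in $\E_{2j+1}$, so they are hit by $d_{2j+1}$. For large $i$, the element $2^i(2-\lambda)$ is a period \cite[Theorem B]{DHL}. Hence some unit multiple of $a_\lambda^{2^i}$ lies in an integer degree.
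\end{proof}

\subsection{A criterion for the vanishing of powers of $a_\lambda$}

For a representation $W$, the cofibre sequence $S(W)_+\to S^0\to S^W$ gives an exact sequence
\begin{equation}\label{eq:gysin}
E^{\alpha-W}(*)\xrightarrow{a_W}E^\alpha(*)\longrightarrow E^\alpha(S(W))\xrightarrow{\ \partial\ }E^{\alpha+1-W}(*).
\end{equation}
If $W=W'\oplus W''$, then by naturality
\begin{equation}\label{eq:restrict}
\partial(\xi|_{S(W')})=a_{W''}\,\partial\xi .
\end{equation}

\begin{Lemma}\label{lem:x}
For the group $C$, there is an invertible class $x\in E^{\ell\sigma_2-1}(S(\ell\sigma_2))$ such that $\partial x=1$.
\end{Lemma}

\begin{proof}
By Theorem \ref{thm:C2}, the unit $\bar u^{-k}u_{2\sigma_2}^{2^{h-1}}$ survives to $\E_\ell$. It therefore extends to an invertible class $x$ on the $(\ell-1)$-skeleton $S(\ell\sigma_2)$ of $EC$. The underlying class of $\partial x$ is the obstruction to extending $x$ over the next cell, so it represents the differential $d_\ell$. Hence it is congruent to $v_hu^{-k}$ modulo $\m$. Thus $\partial x$ is invertible, and we divide $x$ by it.
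\end{proof}

\begin{Definition}
Let $Z=S(\ell\sigma_2)^q$ be the $G$-space coinduced from $S(\ell\sigma_2)$. Put
$$\Xi=\Ind_C^G(\ell\sigma_2-1)=\ell V-1-\Theta,\qquad U=N(x)\in E^\Xi(Z),\qquad d=\ell q/2 .$$
\end{Definition}

From now on $n\geq2$, so that $\ell V$ is a sum of $d$ faithful plane representations. Let $W'$ be the sum of $i$ of them, where $1\leq i\leq k$. Then $S(W')$ is a free $G$-complex of dimension $2i-1$, and $Z$ is $(2k-1)$-connected. So there is a $G$-map $S(W')\to Z$, unique up to homotopy. We also write $U$ for the pull-back of $U$ to $S(W')$. It is invertible.

\begin{Theorem}\label{thm:criterion}
For $1\leq i\leq k$, the following statements are equivalent:
\begin{itemize}
\item[(i)] $a_\lambda^{d-i}=0$ in $\pi_\star^GE$;
\item[(ii)] the class $a_\Theta U\in E^{\Xi+\Theta}(S(W'))$ is the restriction of a class in $E^{\Xi+\Theta}(*)$.
\end{itemize}
\end{Theorem}

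\begin{proof}
Put $W=\ell V=W'\oplus W''$. The map $S^{\ell\sigma_2}\to\Sigma S(\ell\sigma_2)_+$ which defines $\partial$ is the collapse onto the open subset $\ell\sigma_2\setminus0$. Its norm is the collapse of $S^W$ onto
$$(\ell\sigma_2\setminus0)^q\cong\mathbb R\times\Theta\times Z .$$
This open set is the cone on a tubular neighbourhood $\Theta\times Z$ of $Z$ in $S(W)$. So the norm factors as
$$S^W\longrightarrow\Sigma S(W)_+\xrightarrow{\ \Sigma c\ }\Sigma S^\Theta\wedge Z_+,$$
where $c$ is the collapse onto that neighbourhood. Let $\xi=c^*U\in E^{\Xi+\Theta}(S(W))$. Then $\partial\xi=N(\partial x)=1$. The restriction of $c$ to $Z$ is the zero section, so $\xi|_Z=a_\Theta U$.

The sphere $S(W)$ is $(2d-2)$-connected and $i<d$. Hence the inclusion $S(W')\subset S(W)$ is $G$-homotopic to the composite $S(W')\to Z\subset S(W)$, and $\xi|_{S(W')}=a_\Theta U$. By \eqref{eq:restrict}, we get $\partial(a_\Theta U)=a_{W''}$. This class vanishes if and only if $a_\lambda^{d-i}$ does, and the theorem follows from \eqref{eq:gysin}.
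\end{proof}

\section{The degree of the class $U$}\label{sec:degree}

Since $\ell\sigma_2-1=k\rho_2-2^h(1-\sigma_2)$, the element $2\Xi$ is a period, and $\Xi$ restricts to a period of every proper subgroup. The goal of this section is to show that $\Xi\equiv2^m(1-\sigma)$ and that $\Xi$ is not a period. For $C_4$, the congruence is due to Beaudry, Bobkova, Hill and Stojanoska at height $2$ \cite{BBHS}, and to Moreno Del Angel at height $4$ \cite{Mor}.

Until Theorem \ref{thm:Xi}, we suppose that $G=C_4$. Thus $h=2m$, $k=\mu^2+2\mu$, $V=\lambda$ and $\Xi=\ell\lambda-1-\sigma$.

\subsection{A class in the monochromatic layer}

Let $A=\pi^e_*R=\Z_{(2)}[t_1,\gamma t_1,\dots,t_m,\gamma t_m]$. Over $A/2$, consider the additive polynomials
$$P(x)=x+\sum_{i=1}^mt_ix^{2^i},\qquad P'(x)=x+\sum_{i=1}^m\gamma t_i\,x^{2^i},\qquad P'(P(x))=x+\sum_{j=1}^hc_jx^{2^j}.$$
By \cite[Theorem 1.1 and Proposition 3.5]{BHSZ}, we have $v_j\equiv c_j$ modulo $I_j$.

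\begin{Lemma}\label{lem:top}
The group $\pi_{2\mu^2}\Phi^CR$ has order $2$ and is generated by the image of $f^\mu$.
\end{Lemma}

\begin{proof}
Over a field, $P'(P(x))=x$ implies $P=P'=x$. Hence $c_1,\dots,c_h$ is a regular sequence, and $A/2$ is finite and free over $S=\F[c_1,\dots,c_h]$. We have $\partial c_j/\partial t_i=\delta_{ij}$ and $\partial c_j/\partial(\gamma t_i)=t_{j-i}^{2^i}$, where $t_0=1$ and $t_l=0$ for $l\notin[0,m]$. The Jacobian is therefore $J=t_m^{2\mu}$. So the complete intersection $\bar A=A/I_{h+1}$ has top weight $2\mu^2$, and it has dimension one in that weight.

We claim that $g=(t_m\gamma t_m)^\mu$ is non-zero in $\bar A$. The formula $y\mapsto\mathrm{Tr}(y/J)$ defines an $S$-linear map $A/2\to S$, see \cite{SS}. It sends $g$ to a constant, and it suffices to show that this constant is $1$. We evaluate it on the fibre $c_1=\dots=c_{h-1}=0$, $c_h=1$. The geometric points of this fibre are the factorisations $x+x^{2^h}=P'(P(x))$. They correspond, through the roots of $P$, to the $m$-dimensional $\F$-subspaces of $\mathbb F_{2^h}$, and the number of these is odd. At each point we have $t_m\in\mathbb F_{2^h}^\times$ and $\gamma t_m=t_m^{-2^m}$. So $J\neq0$ and $g/J=t_m^{-(2^m+1)\mu}=t_m^{-k}=1$. This proves the claim.

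The geometric fixed points of the $C$-slice tower of $R$ give a spectral sequence starting from $(A/2)[b]$, where weight $w$ lies in stem $w$ and $b$ lies in stem $2$. Its differentials are $b^{2^{i-1}}\mapsto v_i$, see \cite[Theorem 9.9]{HHR16}. By regularity, those with $i\leq h$ leave $\bar A[b^{2^h}]$. Since $2\mu^2<2^{h+1}-1$, the lemma follows.
\end{proof}

Let $\nu_0=2$ and $\nu_i=N(\bar v_i)$ for $i\geq1$. Let $\mathfrak p\subset A$ be the ideal generated by $2$, by $t_m-\gamma t_m$, and by the $t_i$ and $\gamma t_i$ for $i<m$. By Theorem \ref{thm:model}, it is the only homogeneous prime which contains $I_h$ and not $D$.

\begin{Lemma}\label{lem:trace}
Let $(\mathfrak a,\nu)$ be either $(I_{h-1},\nu_{h-1})$ or $(I_h+(D),\nu_h)$. There is a class $\tr_C^G(\bar\varphi)\in\pi^G_{*\rho}\BPG$ whose image in $A/\mathfrak a$ is a power of $\nu$.
\end{Lemma}

\begin{proof}
Consider a homogeneous prime of $A/2$ containing all the $t_i-\gamma t_i$. If $t_i$ is the first generator which is non-zero modulo this prime, then the first non-zero $c_j$ is $c_{2i}=t_i^{2^i+1}$. Its index cannot be the odd number $h-1$, and it is $h$ only for the prime $\mathfrak p$. So in both cases the invariants $t_i^2+\gamma t_i^2$ generate the unit ideal of $(A/\mathfrak a)[\nu^{-1}]$. This ring is integral over its invariants, so $1=\sum b_i(t_i^2+\gamma t_i^2)$ with $b_i$ invariant and homogeneous. We obtain $\varphi$ by clearing denominators in $\sum b_it_i^2$.
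\end{proof}

If a transfer from $C$ acts invertibly on a module $X$, then by Frobenius reciprocity $\res^G_C$ is injective on $\pi_\star^GX$ and $\tr_C^G$ is surjective onto it.

\begin{Proposition}\label{prop:z}
There is a class $z\in\pi^G_{\mu^2\rho-(2k-m)\lambda}\Gamma E$ whose restriction to $C$ is non-zero and is annihilated by $\m\subset E_0=\pi_0^CE$.
\end{Proposition}

\begin{proof}
Put $R_0=R$, and let $R_{i+1}$ be the fibre of $R_i\to R_i[\nu_i^{-1}]$. Since $\gamma v_i\equiv v_i$ modulo $I_i$, the $C$-spectrum $R_i$ is the local cohomology of $R$ for $(2,\bar v_1,\dots,\bar v_{i-1})$. Let $M=R_h[\nu_h^{-1}]$, so that $M[D^{-1}]=\Gamma R'$.

\emph{Step 1.} The class $a_\lambda^{2^{i+1}-1}$ annihilates $\pi^G_\star R_i[\nu_i^{-1}]$. This follows from \eqref{eq:normrel} if $i\geq1$, and from $4a_\lambda=0$ if $i=0$. For $i=h-1$, restriction to $C$ is injective by Lemma \ref{lem:trace}, so $a_\lambda^{2^{h-1}}$ already annihilates this group. Lifting one step at a time, we find that $a_\lambda^{j_0}\in\pi_\star^GR$ lifts to a class $z_0\in\pi^G_\star R_h$, where
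$$j_0=\sum_{i=0}^{h-2}(2^{i+1}-1)+2^{h-1}=3\cdot2^{h-1}-h-1.$$
Let $z_1\in\pi_\star^GM$ be the image of $f^\mu a_\lambda^{2^{h-1}+m-2}z_0$. Its degree is $\mu^2\rho-(2k-m-1)\lambda$, and the restriction of this degree to $C$ is
$$\alpha=2\mu^2\rho_2-(4k-h-2)\sigma_2 .$$

\emph{Step 2.} The ideal $I_{h+1}\subset A$ has radical $(2,t_1,\gamma t_1,\dots,t_m,\gamma t_m)$. So, as a $C$-spectrum, $R_{h+1}$ is the fibre of $X\to X[1/2]$, where $X$ is the local cohomology of $R$ for the $h$ classes $\bar t_i,\gamma\bar t_i$. The spectrum $X$ has an exhaustive filtration with quotients $S^{-h-w\rho_2}\wedge H\underline\Z$, where $w\geq2\sum_{i\leq m}(2^i-1)=4\mu-h$; compare \cite{GM}. For $r\geq-1$,
$$\pi^C_{\alpha+r}(S^{-h-w\rho_2}\wedge H\underline\Z)=\pi^C_{2\mu^2+w+h+r}\big(S^{(4k-h-2-2\mu^2-w)\sigma_2}\wedge H\underline\Z\big)=0.$$
Indeed, the degree on the right is positive and exceeds the dimension of the sphere by at least $r+2$. It follows that $\pi_\alpha^CR_h\cong\pi_\alpha^CM$. We obtain a homomorphism
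$$\theta:\pi_\alpha^CM\cong\pi_\alpha^CR_h\longrightarrow\pi_\alpha^CR\longrightarrow\pi_{2\mu^2}\Phi^CR=\F .$$
It is $\gamma$-invariant, and $\theta(\res\,z_1)=1$ by Lemma \ref{lem:top}.

\emph{Step 3.} Let $\tau$ be the transfer given by the second case of Lemma \ref{lem:trace}. Its underlying class lies in $\mathfrak p$, so each homogeneous prime of $(A/I_h)[v_h^{-1}]$ contains exactly one of $D$ and $\tau$. Hence $M\simeq\Gamma R'\vee M[\tau^{-1}]$. The component of $z_1$ in the second summand is a transfer from $C$. Its restriction lies in the image of $1+\gamma$ and is killed by $\theta$. So the component $z_2$ in $\Gamma R'$ has non-zero restriction to $C$. By Proposition \ref{prop:slices}(i), this remains true in $\Gamma E$.

\emph{Step 4.} Put $z=a_\lambda z_2$. The kernel of $a$ on $\pi_\star^C\Gamma E$ is the image of $\tr_e^C$. In degree $\alpha$ this transfer is zero, because the underlying group is $2$-divisible and has odd weight, so that $C$ acts on it by $-1$. In degree $\alpha-\sigma_2$ the underlying group is zero. Thus $\res\,z=a^2\res\,z_2\neq0$. Finally, $\res\,z$ is divisible by $a^{2^h}$, so it is annihilated by $2,\bar v_1,\dots,\bar v_{h-1}$.
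\end{proof}

\subsection{A gap in the monochromatic layer}

\begin{Lemma}\label{lem:gap}
We have $\pi^G_{-(m+1)(1+\sigma)}\Gamma E=0$ and $\pi^C_{-h-1}\Gamma E=0$.
\end{Lemma}

\begin{proof}
Let $K=R'/(2,G\cdot\bar t_1,\dots,G\cdot\bar t_{m-1})$, and let $K'$ be the cofibre of $K\to K[c^{-1}]$, where $c=\tr_C^G(\bar t_m^2)$. The ideal $(2,c,G\cdot t_1,\dots,G\cdot t_{m-1})$ has radical $\mathfrak p$, so we may use it to form $\Gamma R'$. Local cohomology for $G\cdot\bar t_i$ is the smash product, over the twisted monoid ring $S^0[G\cdot\bar t_i]$, with
$$N\big(\Sigma^{-1}S^0[\bar t_i^{\pm1}]/S^0[\bar t_i]\big)=S^{-1-\sigma}\wedge N\big(S^0[\bar t_i^{\pm1}]/S^0[\bar t_i]\big).$$
We filter by the weight of monomials and by powers of $2$. By Proposition \ref{prop:slices}(i), the spectrum $Y=S^{(m-1)(1+\sigma)+2}\wedge\Gamma E$ is then built, by extensions and filtered colimits, from the spectra $S^{j\rho}\wedge K'$ and $G_+\wedge_CS^{j\rho_2}\wedge K'$. The two groups in the statement are $\pi^G_{-2\sigma}Y$ and $\pi^C_{-1}Y$. So it suffices to prove that
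$$\pi^C_{*\rho_2-1}K'=\pi^C_{*\rho_2-2}K'=0,\qquad\pi^G_{*\rho-2\sigma}K'=0 .$$

We have $\pi^C_{-t}(S^{-j\rho_2}\wedge H\underline{\F})=0$ for $1\leq t\leq3$ and all $j$. This is clear for $j\leq0$, and for $j>0$ the group is $\tilde\HH^{t-j}(\Sigma\mathbb{RP}^{j-1};\F)$. By the Slice Theorem, $\pi^C_{*\rho_2-t}K=0$ for $1\leq t\leq3$, and likewise for $K[c^{-1}]$. This gives the first two equalities.

Restriction to $C$ is injective for $K[c^{-1}]$, so $\pi^G_{*\rho-2\sigma}K[c^{-1}]=0$. The cells of $S^{2\sigma}$ show that $\pi^G_{*\rho-1-2\sigma}K$ is built from subquotients of $\pi^G_{*\rho-1}K$, $\pi^C_{*\rho_2-2}K$ and $\pi^C_{*\rho_2-3}K$. The first of these vanishes by the Gap Theorem, and we have just treated the others. This gives the third equality.
\end{proof}

\begin{Proposition}\label{prop:nonperiod}
For $G=C_4$, the element $\Xi$ is not a period.
\end{Proposition}

\begin{proof}
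Suppose that it is. As $\lambda\equiv-1-\sigma$, the degree of the class $z$ of Proposition \ref{prop:z} is then congruent to $\beta=\lambda-(m+1)(1+\sigma)$. After multiplying by an invertible class, we may assume that $z\in\pi_\beta^G\Gamma E$.

By Lemma \ref{lem:gap} we have $a_\lambda z=0$, so $z$ comes from $\pi_\beta^G(S(\lambda)_+\wedge\Gamma E)$. The underlying homotopy of $\Gamma E$ is even, so this group is the group of coinvariants of $\pi_\beta^e\Gamma E$. Hence $z=\tr_e^G(w)$ for some $w$. The $G$-module $\pi^e_\beta\Gamma E$ is $E_0/\m^\infty$ twisted by the $(m+1)$-st power of the sign. Therefore
$$\res^G_C\,z=\tr_e^C(w'),\qquad w'=w+(-1)^{m+1}\gamma w\in E_0/\m^\infty .$$
The group $C$ acts trivially on $\pi^e_\beta\Gamma E$. So the same cofibre sequence, together with $\pi^C_{-h-1}\Gamma E=0$, shows that $\tr_e^C$ is injective in degree $\beta$. It follows that $w'$ is non-zero and annihilated by $\m$. In other words, $w'$ generates the socle.

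The ring $E_0$ is a power series ring over $\Z_2$ on $\zeta-1$, where $\zeta=\gamma u/u$, and on the elements $s_i=t_iu^{1-2^i}$ and $\gamma s_i$ for $i<m$. We have $\gamma\zeta=-\zeta^{-1}$ and $\gamma^2s_i=s_i$. So $\gamma$ multiplies the volume form
$$\omega=\frac{d\zeta}{\zeta}\wedge\bigwedge_{i<m}ds_i\wedge d(\gamma s_i)$$
by $(-1)^m$. The residue is independent of coordinates, so the map $E_0/\m^\infty\to\mathbb Q_2/\Z_2$ given by $y\mapsto\mathrm{Res}(y\omega)$ vanishes on $w'$. But it takes the value $1/2$ on the generator of the socle. This is a contradiction.
\end{proof}

\subsection{Comparison with the sign representation}

The next argument is modelled on the computation of the Picard group for $C_2$ in \cite{HLS}.

\begin{Proposition}\label{prop:C4}
For $G=C_4$, the element $2j(1-\sigma)$ is a period if and only if $2^m$ divides $j$. Moreover $\Xi\equiv2^m(1-\sigma)$.
\end{Proposition}

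\begin{proof}
Let $Q=G/C$ and $T(X)=(X^C)^{tQ}$. The functor $T$ is lax monoidal, receives a map from $\Phi^G$, and vanishes on spectra induced from proper subgroups.

Let $\alpha$ be either $0$ or $k\rho-\Xi=2^h(1+\sigma-\lambda)$, and put $Y=S^{-\alpha}\wedge E$. As a $C$-spectrum, $Y$ is equivalent to $E$. As a $G$-module, $\pi^e_*Y=E_*\{y\}$ with $y$ invariant of degree $0$. We study the spectral sequence of the tower $T(P_jY)$, $j\in\Z$.

By Theorem \ref{thm:C2}, the odd slices contribute nothing. If $w$ is odd, then $(P^{2w}_{2w}Y)^C$ has finitely many non-zero homotopy groups, each isomorphic to $E_{2w}/2$. The group $Q$ permutes the monomials of odd weight freely, so these slices contribute nothing either. Multiplication by powers of $e=a_\sigma a_\lambda N(\bar u)\in\pi_1^GP_4E$ identifies the remaining layers with shifts of $T(P^0_0Y)$. So the first term is
$$\hat\HH^{-*}(Q,E_0)[e^{\pm1}]\{y\}=\F[[f_1,\dots,f_{m-1}]][b^{\pm1},e^{\pm1}]\{y\}.$$
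Here $b=u_{2\sigma}/a_\sigma^2$ lies in stem $2$ and $f_i=N(\bar t_i)N(\bar u)^{1-2^i}$ lies in stem $0$. Note that $f_m=1$. We index the differentials so that $d_r$ raises the exponent of $e$ by $r$.

For $\alpha=0$, the classes $e$ and $f_i$ and all power series in the $f_i$ are permanent cycles. The Slice Differentials Theorem \cite[Theorem 9.9]{HHR16} gives
$$d_{2^i-1}(b^{2^{i-1}})=f_ie^{2^i-1},\qquad1\leq i\leq m.$$
Hence, for $2^{i-1}\leq r<2^i$, the $r$-th term is $\Lambda_i[b^{\pm2^{i-1}},e^{\pm1}]$ with $\Lambda_i=\F[[f_i,\dots,f_{m-1}]]$. The $2^m$-th term is zero. A unit multiple of $b^j$ is a permanent cycle exactly when $2^m$ divides $j$.

For the other value of $\alpha$ we have a module over this spectral sequence. Suppose that its $2^{i-1}$-th term is free on a class $y_i=b^jy$; this holds for $i=1$. For degree reasons $d_ry_i$ is a $\Lambda_i$-multiple of $e^rb^{-(r+1)/2}y_i$. So the first possible differential has $r=2^i-1$, say $d_ry_i=g\,e^rb^{-2^{i-1}}y_i$. The equation $d_rd_ry_i=0$ gives $g(g+f_i)=0$ in the domain $\Lambda_i$. Thus either $y_i$ or $b^{2^{i-1}}y_i$ is a $d_r$-cycle, and it freely generates the next term. After $m$ steps that term is zero. So some $b^jy$ is a permanent cycle.

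In both cases the tower is complete and the spectral sequence stops at a finite page. A permanent cycle $b^jy$ therefore lifts to $\pi_{2j}T(P_0Y)=\pi_0T(X)$, where $X=S^{2j(\sigma-1)}\wedge P_0Y$. Since $(X^C)_{hQ}$ is connective, it lifts further to $\pi_0(X^C)^{hQ}$. As $E$ is cofree, this gives a class in $\pi^G_{\alpha+2j(1-\sigma)}E$. Its underlying class is $1$ modulo $(1+\gamma)E_0\subset\m$, so $\alpha+2j(1-\sigma)$ is a period. Conversely, for $j\geq0$, an invertible class in $\pi^G_{2j(1-\sigma)}E$ lifts to $P_0E$, and then a unit multiple of $b^j$ is a permanent cycle.

This proves the first statement, and shows that $\Xi\equiv2j(1-\sigma)$ for some $j$. Since $2\Xi$ is a period and $\Xi$ is not, $j$ is congruent to $2^{m-1}$ modulo $2^m$.
\end{proof}

\begin{Theorem}\label{thm:Xi}
For $G=C_{2^n}$ with $n\geq2$, we have $\Xi\equiv2^m(1-\sigma)$, and $\Xi$ is not a period.
\end{Theorem}

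\begin{proof}
We argue by induction on $n$, the case $n=2$ being done. Let $\sigma_4$ be the sign representation of $C_4$. Inducing the congruence for $C_4$ gives
$$\Xi\equiv\Ind_{C_4}^G\big(2^{h/2}(1-\sigma_4)\big).$$
The right-hand side is inflated from $G/C$, where it is congruent to the element $\Xi$ of the pair $(E_{h/2},G/C)$. That pair has the same value of $m$. Both assertions now follow from the induction hypothesis and Theorem \ref{thm:MSZ}.
\end{proof}

\section{The Euler class of the reduced regular representation}\label{sec:euler}

The class $a_\Theta$ lies in $E^\Theta(*)$. In this degree, the $\E_2$-term of the HFPSS consists of the groups $\HH^s(G,E_t^-)$ with $s-t=q-1$, where $E_t^-$ denotes $E_t$ twisted by the sign.

\subsection{The group $C_8$}

\begin{Proposition}\label{prop:five}
For $G=C_8$, the class $a_\Theta$ has filtration exactly $5$.
\end{Proposition}

\begin{proof}
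We have $V=\mathbb C^2$ with $\gamma(z,w)=(w,iz)$. We also have $\Theta=\sigma\oplus\lambda'$, where $\gamma$ acts on $\lambda'=\mathbb C$ by $i$. The Hopf map
$$(z,w)\longmapsto(|z|^2-|w|^2,\ 2zw)$$
is equivariant. It defines $\tilde\eta:S^V\to S^\Theta$ with $a_\Theta=\tilde\eta\,a_V$. The class $\tilde\eta$ has odd underlying degree, hence filtration at least $1$. So $a_\Theta$ has filtration at least $5$, and it is represented by $[\tilde\eta]a_V\in\HH^5(G,E_2^-)$.

We first show that this class has non-zero image in $\HH^5(G,B_2)$. The class $[\tilde\eta]\in\HH^1(G,E_2^-)$ classifies the extension of $G$-modules given by the underlying $E$-cohomology of the cofibre of $\tilde\eta$. This cofibre is $\Sigma\mathbb{CP}^2$, where the projective plane is formed from the complex coordinates $(z,\bar w)$. In these coordinates $\gamma$ is antilinear, so it acts on $\mathbb{CP}^2$ by a map homotopic to complex conjugation. Let $\mathsf x$ be the orientation class. Modulo $2$, conjugation sends $\mathsf x$ to $\mathsf x+v_1\mathsf x^2$, while the action of $\gamma$ on $E$ changes $\mathsf x$ by $\psi$. Since $v_1=0$ in $B_*$ by Lemma \ref{lem:B}, the diagonal action over $B_*$ is $\mathsf x\mapsto\mathsf x+t_1\mathsf x^2$. So $[\tilde\eta]$ maps to the non-zero homomorphism $\gamma\mapsto t_1$ in $\HH^1(G,B_2)$. Multiplication by $a_V$ is injective on this group, which proves the claim.

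It remains to see that $[\tilde\eta]a_V$ is not hit. A $d_5$ would start from $\HH^0(G,E_{-2}^-)$, which is zero because $C$ acts by $-1$. A $d_3$ would start from $\HH^2(G,E_0^-)$. Every element of this group is a product $g\chi$, where $\chi$ is a periodicity class of degree $\lambda'$ and $g\in\HH^0(G,E_0^-)$ has degree $\sigma-1$. As $E_0$ is a completed permutation module, $g=(1-\gamma)g'$ for some $g'\in E_0^{G'}=\pi_0^{G'}E$. So $g$ is the transfer of a permanent cycle, and it maps to zero in $B_0$. Thus $d_3(g\chi)=g\,d_3\chi$ maps to zero in $\HH^5(G,B_2)$, and it cannot equal $[\tilde\eta]a_V$.
\end{proof}

\subsection{Larger groups}

\begin{Proposition}\label{prop:filtration}
For $n\geq3$, the class $a_\Theta$ has filtration at least $2q-3$.
\end{Proposition}

\begin{proof}
The assertion is that $a_\Theta$ lifts to the homotopy fixed points of $S^\Theta\wedge\tau_{\geq q-2}E$, where $\tau$ denotes the underlying Postnikov filtration. For $n=3$ this is Proposition \ref{prop:five}.

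Let $n\geq4$, and let $\Theta'$ be the reduced regular representation of $G'/C$. Then $\Theta=\sigma\oplus\Ind_{G'}^G\Theta'$, so that $a_\Theta=a_\sigma N_{G'}^G(a_{\Theta'})$. By induction $a_{\Theta'}$ lifts to $\tau_{\geq q/2-2}E$, hence its norm lifts to $\tau_{\geq q-4}E$. The weight of $E_{q-4}$ is not divisible by $q$. So this module is the completion of a module induced from $G'$, and $a_\sigma$ acts by zero on its cohomology. Therefore $a_\Theta$ lifts to $\tau_{\geq q-2}E$.
\end{proof}

\section{The longest differential}\label{sec:main}

\subsection{The upper bound and the group $C_8$}

\begin{Theorem}\label{thm:upper}
For $n\geq3$, we have $L(h,G)\leq2^{h+n}-3\cdot2^{n-1}+3$.
\end{Theorem}

\begin{proof}
Apply Theorem \ref{thm:criterion} with $i=q-2$. The complex $S(W')$ has dimension $2q-5$, so $a_\Theta$ vanishes on it by Proposition \ref{prop:filtration}. Hence $a_\lambda^{d-q+2}=0$. Proposition \ref{prop:line} gives $L(h,G)\leq2(d-q+1)+1$, and $2d=2^{h+n}-q$.
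\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C8}]
Here $q=4$ and $d=2^{h+2}-2$. By Theorem \ref{thm:upper} and Proposition \ref{prop:line}, it suffices to show that $a_\lambda^{d-3}\neq0$.

We claim that $a_\Theta:E^\Xi(*)\to E^{\Xi+\Theta}(*)$ is surjective. By \eqref{eq:gysin}, it is enough to see that $E^{\Xi+\Theta}(S(\Theta))=0$. The sphere $S(\Theta)$ has a $0$-cell of type $G/C_4$, and a $1$-cell and a $2$-cell of type $G/C$. Since $\Xi$ is a period for the proper subgroups, these cells contribute
$$\pi^{C_4}_{-1-2\sigma_4}E,\qquad\pi^C_{-2}E,\qquad\pi^C_{-1}E .$$
The first group is in turn built from subquotients of $\pi^{C_4}_{-1}E$, $\pi^C_{-2}E$ and $\pi^C_{-3}E$. All of these vanish by Proposition \ref{prop:slices}(ii), which proves the claim.

Suppose that $a_\lambda^{d-3}=0$. By the claim and Theorem \ref{thm:criterion} with $i=3$, there is a class $y\in E^\Xi(*)$ such that $a_\Theta(U-y)=0$ on $S(W')$. By Theorem \ref{thm:Xi}, the underlying class of $y$ is not a unit. The ring $E_0$ is local, so $U-y$ is invertible, and $a_\Theta$ vanishes on $S(W')$. But $S(W')$ is a $5$-skeleton of $EG$, and this contradicts Proposition \ref{prop:five}.
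\end{proof}

\begin{Remark}
For $G=C_4$ the same proof applies with $i=1$. The class $a_\Theta=a_\sigma$ has filtration exactly $1$, and the only group which has to vanish is $\pi^C_{-1}E$. So the bound of Theorem \ref{thm:DLS} is attained, and the conjecture of \cite{DLS} holds for $C_{2^n}$ if and only if $n\leq2$.
\end{Remark}

\subsection{The lower bound}

For $n\geq4$, the dimension of $S(\Theta)$ exceeds the width of the gap, and we can no longer divide by $a_\Theta$ in this way. We divide in the geometric fixed points instead, after multiplying by a class which kills everything of high filtration. The following theorem completes the proof of Theorem \ref{thm:general}.

\begin{Theorem}\label{thm:lower}
For $n\geq2$, we have $L(h,G)\geq2^{h+n}-2^{q+n}+1$.
\end{Theorem}

\begin{proof}
There is nothing to prove if $m=1$, so let $m\geq2$. Put $\ell'=2^{q+1}-1$, $W'=\ell'V$ and $i=\ell'q/2$. As $h\geq2q$, we have $(q+1)\ell'\leq\ell$, and in particular $i\leq k$. By Proposition \ref{prop:line}, we have to show that $a_\lambda^{d-i}\neq0$. Suppose the contrary. By Theorem \ref{thm:criterion}, there is a class $y\in E^{\Xi+\Theta}(*)$ which restricts to $a_\Theta U$ on $S(W')$.

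\emph{Step 1.} Let $\nu=N(\bar v_q)$, so that $\nu\,a_{W'}=0$ by \eqref{eq:normrel}. By \eqref{eq:restrict}, the restriction of $\bar v_qx$ to $S((\ell-\ell')\sigma_2)$ has boundary $\bar v_qa^{\ell'}=0$. It is therefore the restriction of a class $x'\in\pi_\star^CE$. The class $U'=N(x')\in\pi_\star^GE$ agrees with $\nu U$ on $S((\ell-\ell')\sigma_2)^q\subset Z$. Since $\dim S(W')=q\ell'-1\leq\ell-\ell'-1$, the map $S(W')\to Z$ can be chosen to land in this subspace. So $\nu y-a_\Theta U'$ vanishes on $S(W')$, and it is divisible by $a_{W'}$. Multiplying by $\nu$, we get the relation
$$\nu^2y=\nu\,a_\Theta U'\qquad\text{in }\pi_\star^GE .$$

Put $\beta=2^m(1-\sigma)$. By Theorem \ref{thm:Xi}, after multiplying by invertible classes we may assume that $\nu$, $U'$ and $y$ lie in $\pi_0^GE$, $\pi_\beta^GE$ and $\pi^G_{\beta-\Theta}E$, respectively. The underlying class of $U'$ is a unit multiple of that of $\nu$. Let
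$$e=a_\Theta a_VN(\bar u)\in\pi_1^GE,\qquad y_1=a_VN(\bar u)\,y\in\pi^G_{1+\beta}E.$$
The relation becomes
\begin{equation}\label{eq:key}
\nu^2y_1=\nu\,e\,U' .
\end{equation}

\emph{Step 2.} The $G$-spectrum $S^\beta$ is connective. Hence $\pi_\beta^GE=\pi_\beta^GP_0E$ and $\pi^G_{1+\beta}E=\pi^G_{1+\beta}P_1E$. Multiplication by $e$ is the composite
$$\Sigma P_0E\longrightarrow S^\rho\wedge P_0E\xrightarrow{\ \simeq\ }P_{2^n}E\longrightarrow P_1E .$$
By Proposition \ref{prop:slices}(iii), it induces an equivalence on $\Phi^G$. Consider the map
$$\phi:\pi_\beta^GP_0E\longrightarrow\pi_{2^m}\Phi^GP_0E .$$
Its kernel and cokernel are controlled by $S(\infty\sigma)_+\wedge S^{-\beta}\wedge P_0E$. This spectrum is connective, because $\beta$ restricts to $0$ on $G'$. So $\phi$ is surjective, and its kernel consists of transfers from $G'$.

Choose $y'\in\pi_\beta^GE$ such that $ey'$ and $y_1$ have the same image in $\pi_*\Phi^GP_1E$. By \eqref{eq:key}, the class $\nu^2y'-\nu U'$ lies in the kernel of $\phi$. Its underlying class then lies in $(1+\gamma)E_0$, and so it is zero in $B_0$.

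\emph{Step 3.} In the domain $B_0$, the class $\nu$ is a unit multiple of $(v_qu^{1-2^q})^q$, which is non-zero by Lemma \ref{lem:B}. As $U'$ is a unit multiple of $\nu$, the equation $\nu^2y'=\nu U'$ shows that $y'$ is a unit in $B_0$. It is then a unit in the local ring $E_0$. Thus $\beta$ is a period, which contradicts Theorem \ref{thm:Xi}.
\end{proof}

\begin{Remark}
The results extend to any finite subgroup $F\subset\mathbb G_h$ such that $G$ is a Sylow $2$-subgroup of $F\cap\mathbb S_h$: we have $L(h,F)=L(h,G)$. Indeed, the transfer from $G$ to $F$ of a suitable Witt vector is a unit. So restriction from $F$ to $G$ is injective on every page, and the vanishing line for $G$ is also one for $F$. Conversely, the Euler class of $\Ind_C^F\sigma_2$ is a permanent cycle which restricts to a periodicity class for $G$. All its powers are therefore non-zero in $\E_{L(h,G)}$, and the high ones must be hit on that page.
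\end{Remark}

\end{document}
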